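\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\UHF}{\operatorname{UHF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Continuous wavelets and the Cuntz relations]{Continuous wavelets and irreducible representations of the Cuntz relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The filters of a multiresolution wavelet of scale $N$ define a representation of the Cuntz algebra $\cO_N$. We prove that this representation is irreducible whenever the scaling function is continuous and the wavelets decay like $|x|^{-\nu-\varepsilon}$. This holds in every dimension $\nu$ and for every dilation matrix, and compact support is not required. The integer samples of the wavelet packets give a complete invariant for unitary equivalence. Without continuity the representation is still a finite sum of irreducibles, but any finite-dimensional $C^*$-algebra can be its commutant. We also take up the question of Bratteli, Evans and Jorgensen on generic behaviour. For the standard family of complex filter banks in one variable, of genus $g\ge2$ and scale $N\ge3$, the representations are generically mutually disjoint if and only if $g\ge N-1$.
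\end{abstract}
\maketitle

\section{Introduction}

In this paper we show that continuous wavelets give irreducible representations of the Cuntz relations, and we determine when two of these representations are equivalent. The dimension and the dilation matrix are arbitrary, and the only other assumption is a mild decay condition. The results cover the wavelets of Daubechies, Meyer and Battle--Lemari\'e, and all continuous compactly supported multiresolution wavelets in several variables, separable or not.

Bratteli, Evans and Jorgensen \cite{BEJ00} set out to describe the representations that come from compactly supported wavelets. They proved that each is a finite sum of irreducibles, and reduced the decomposition to a matrix problem which has to be solved anew for each filter. They solved it for dyadic filters with four coefficients. There the representations are irreducible and mutually disjoint, with two exceptions, and they left open whether this is the general pattern.

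Our main result, Theorem \ref{ThmMain}, identifies the source of reducibility. The number of irreducible summands is at most the dimension of the space spanned by the limiting values of the sequence $(\varphi(x-k))_{k\in\Z^\nu}$ as $x\to0$, where $\varphi$ is the scaling function. So a wavelet representation can split only if $\varphi$ is discontinuous at a lattice point. Theorem \ref{ThmClass} classifies the representations of continuous wavelets. Section \ref{SecPoly} shows that the dyadic examples are misleading in two respects. Generic disjointness fails when the scale is large compared with the genus, and we find the threshold (Proposition \ref{ProSmall} and Theorem \ref{ThmDisjoint}). Discontinuous wavelets can also have arbitrary multiplicities (Theorem \ref{ThmAny}).

The representations were introduced in \cite{BrJo97}, and those with monomial filters were decomposed in \cite{BrJo99}. Polynomial filters in one variable were studied further by Bratteli and Jorgensen \cite{BrJo00} and by Jorgensen \cite{Jor01}. The latter paper contains results on generic irreducibility and inequivalence, and is the closest earlier work to Section \ref{SecPoly}. These analyses of polynomial filters rest on a finite-dimensional cyclic subspace invariant under the adjoint filter operators \cite{BJKW00}; see also \cite{DKS01}. Such a subspace is not available for general filters, and we replace it by a compact set of states.

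A criterion for all measurable filters in one variable, in terms of monomial corners of the polyphase matrix, is announced in \cite[Theorem 4.1]{Jor00}. We do not use it, and it cannot hold in that generality. Indeed, substituting $z^3$ for $z$ in the Daubechies filters of length four gives a matrix with no monomial entry, while the functions of $z^3$ form a reducing subspace.

We now fix notation. Let $\bN$ be an integer $\nu\times\nu$ matrix whose eigenvalues have modulus greater than $1$, and let $N=|\det\bN|$. We identify $\cH=\ell^2(\Z^\nu)$ with $L^2(\T^\nu)$ by $e_n(z)=z^n$, and define $z^{\bN}$ by $(z^{\bN})^n=z^{\bN n}$. Inner products are linear in the second variable. A \emph{filter bank} is a system of functions
\[
m_i(z)=\sum_n a_n^{(i)}z^n,\qquad i=0,\dots,N-1,
\]
such that the matrix $(N^{-1/2}m_i(w))$, with columns indexed by the solutions of $w^{\bN}=z$, is unitary for almost all $z$. We write $a_n=(a_n^{(i)})_i\in\C^N$. The operators $(S_i\xi)(z)=m_i(z)\xi(z^{\bN})$ satisfy the Cuntz relations
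\[
S_i^*S_j=\delta_{ij}1,\qquad \sum_iS_iS_i^*=1,
\]
and so define a representation $\pi$ of the Cuntz algebra $\cO_N$ \cite{Cun77}. Their adjoints are given by
\begin{equation}\label{eqAdj}
(S_i^*\xi)_k=\sum_n\overline{a^{(i)}_{n-\bN k}}\,\xi_n,\qquad
(S_i^*\xi)(z)=\frac1N\sum_{w^{\bN}=z}\overline{m_i(w)}\,\xi(w).
\end{equation}
The filter bank is \emph{localized} if $|a_n|\le C(1+|n|)^{-\nu-\varepsilon}$ for some $C,\varepsilon>0$. It is \emph{normalized} if moreover $m_0(1)=\sqrt N$. Then $m_0$ vanishes at the other solutions of $w^{\bN}=1$, and hence
\begin{equation}\label{eqSum}
(S_0^*\xi)(1)=N^{-1/2}\xi(1),\qquad \xi\in\ell^1(\Z^\nu).
\end{equation}

A \emph{wavelet} consists of a filter bank and a scaling function $\varphi\in L^1\cap L^2(\R^\nu)$ with orthonormal integer translates and integral $1$, such that the functions
\[
\psi_i(x)=\sqrt N\sum_n a_n^{(i)}\varphi(\bN x-n)
\]
satisfy $\psi_0=\varphi$. We call the wavelet \emph{localized} if
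\begin{equation}\label{eqDecay}
|\psi_i(x)|\le C(1+|x|)^{-\nu-\varepsilon},\qquad x\in\R^\nu,\quad i=0,\dots,N-1.
\end{equation}
Since $a_n^{(i)}=\sqrt N\int\psi_i(x)\overline{\varphi(\bN x-n)}\,dx$, its filter bank is then localized. Integrating the equation $\psi_0=\varphi$ shows that the filter bank is normalized. The map $W\xi=\sum_k\xi_k\varphi(\,\cdot-k)$ is an isometry from $\cH$ into $L^2(\R^\nu)$, and
\begin{equation}\label{eqW}
(WS_0\xi)(x)=N^{-1/2}(W\xi)(\bN^{-1}x).
\end{equation}

\section{Invariant states for localized filters}\label{SecStates}

For a word $I=(i_1,\dots,i_p)$ put $S_I=S_{i_1}\cdots S_{i_p}$ and $|I|=p$. The operators $S_IS_J^*$ with $|I|=|J|$ generate the image of the gauge-invariant subalgebra $\UHF_N$. Consider the endomorphism
\[
\sigma(X)=\sum_iS_iXS_i^*
\]
of $\mathcal B(\cH)$. Two standard consequences of the Cuntz relations \cite{BJP96} are that the fixed point algebra of $\sigma$ is $\pi(\cO_N)'$, and that
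\[
\mathcal A:=\pi(\UHF_N)'=\bigcap_n\sigma^n(\mathcal B(\cH)).
\]
In particular $\sigma$ restricts to an automorphism of $\mathcal A$.

By a \emph{state} we mean a positive operator of trace one. The predual map $\sigma_*(\rho)=\sum_iS_i^*\rho S_i$ preserves states and is contractive in trace norm. A state fixed by $\sigma_*$ is called \emph{invariant}.

The following lemma takes the place of \cite[Proposition 3.1]{BEJ00}. Its proof uses an inequality of the type introduced by Lasota and Yorke \cite{LaYo73}.

\begin{lemma}\label{LemCompact}
For a localized filter bank there is a convex set $\mathcal C$ of states, compact in trace norm, such that $\operatorname{dist}(\sigma_*^n(\rho),\mathcal C)\to0$ for every state $\rho$. If $\rho=\sum_a|\xi_a\rangle\langle\xi_a|$ belongs to $\mathcal C$, then
\begin{equation}\label{eqWiener}
\sum_n\Bigl(\sum_a|(\xi_a)_n|^2\Bigr)^{1/2}<\infty .
\end{equation}
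\end{lemma}

\begin{proof}
Choose a norm on $\R^\nu$ and $\theta<1$ with $\|\bN^{-1}x\|\le\theta\|x\|$. Fix $s$ with $\nu/2<s<\nu/2+\varepsilon$, and put $\lambda(x)=\|x\|^s$. Then $a\in\ell^1$ and $\lambda a\in\ell^2$.

Regard a family $F=(\xi_a)_a$ as a function on $\Z^\nu$ with values in an auxiliary Hilbert space, and put $\rho_F=\sum_a|\xi_a\rangle\langle\xi_a|$. The family $\mathcal LF=(S_i^*\xi_a)_{i,a}$ is given by
\[
\mathcal LF(k)=\sum_n\overline{a_{n-\bN k}}\otimes F(n).
\]
It satisfies $\|\mathcal LF\|_2=\|F\|_2$ and $\rho_{\mathcal LF}=\sigma_*(\rho_F)$.

For each $\delta>0$ there is a $C_\delta$ with $|\lambda(x+y)-\lambda(x)|\le\delta\lambda(x)+C_\delta\lambda(y)$ for all $x,y$. Hence
\[
|\lambda(k)-\lambda(\bN^{-1}n)|\le\delta\lambda(n)+C_\delta\lambda(n-\bN k).
\]
Compare $\lambda\mathcal LF$ with $\mathcal L((\lambda\circ\bN^{-1})F)$, whose norm is at most $\theta^s\|\lambda F\|_2$. Young's inequality gives
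\[
\|\lambda\mathcal LF\|_2\le(\theta^s+\delta\|a\|_1)\|\lambda F\|_2+C_\delta\|\lambda a\|_2\|F\|_1 .
\]
Since $2s>\nu$, the Cauchy--Schwarz inequality gives, for each $\delta'>0$,
\begin{equation}\label{eqCS}
\|F\|_1\le\delta'\|\lambda F\|_2+C'_{\delta'}\|F\|_2 .
\end{equation}
Choosing first $\delta$ and then $\delta'$ small, we obtain $\theta_1<1$ and $C_1$ with
\begin{equation}\label{eqLY}
\|\lambda\mathcal LF\|_2\le\theta_1\|\lambda F\|_2+C_1\|F\|_2 .
\end{equation}

Let $\mathcal C$ consist of the states $\rho$ with
\[
\sum_n\lambda(n)^2\langle e_n,\rho e_n\rangle\le1+C_1^2(1-\theta_1)^{-2}.
\]
For $\rho=\rho_F$ the left side is $\|\lambda F\|_2^2$. The set $\mathcal C$ is convex, and it is compact because $\lambda(n)\to\infty$. If $\rho_F$ is a state and $F$ has finite support, then \eqref{eqLY} shows that $\sigma_*^n(\rho_F)\in\mathcal C$ for large $n$. Such states are dense among all states, and $\sigma_*$ is contractive. This proves the first assertion, and the second follows from \eqref{eqCS}.
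\end{proof}

\begin{proposition}\label{ProStates}
Consider a localized filter bank.
\begin{enumerate}
\item[(a)] The algebra $\mathcal A$ is finite-dimensional.
\item[(b)] Every nonzero reducing subspace for $\pi$ supports an invariant state. If $\pi$ is irreducible, the invariant state is unique.
\item[(c)] If $\rho=\sum_a|\xi_a\rangle\langle\xi_a|$ is an invariant state, then each $\xi_a$ is in $\ell^1$, and
\begin{equation}\label{eqFlat}
\sum_a|\xi_a(z)|^2=1\qquad\text{for every }z\in\T^\nu .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose a projection $P$ of finite rank with $\tr(\rho P)\ge2/3$ for all $\rho\in\mathcal C$. Let $E_1,\dots,E_p\in\mathcal A$ be nonzero orthogonal projections, and choose states $\rho_j\le E_j$. Then $\sigma_*^n(\rho_j)\le\sigma^{-n}(E_j)$, so $\tr(\sigma^{-n}(E_j)P)\ge1/2$ for large $n$. The projections $\sigma^{-n}(E_j)$ are mutually orthogonal, so $p\le2\operatorname{rank}P$. A von Neumann algebra with such a bound is finite-dimensional.

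(b) The states supported in a reducing subspace are preserved by $\sigma_*$. By Lemma \ref{LemCompact}, the Ces\`aro means of the orbit of any of them have a limit point in trace norm, and this limit point is invariant.

If $\pi$ is irreducible and $X\in\mathcal B(\cH)$, any weak$^*$ limit point of the Ces\`aro means of $\sigma^n(X)$ is fixed by $\sigma$, hence is a scalar. This scalar equals $\tr(\rho X)$ for every invariant state $\rho$, which gives uniqueness.

(c) An invariant state lies in $\mathcal C$. By \eqref{eqWiener}, each $\xi_a$ is in $\ell^1$ and $f=\sum_a|\xi_a|^2$ is continuous on $\T^\nu$. The map $\sigma$ sends multiplication by $z^k$ to multiplication by $z^{\bN k}$. Invariance therefore gives $\int z^kf=\int z^{\bN^nk}f$ for all $n$. For $k\ne0$ the right side tends to zero. So $f$ is constant, and $\int f=\tr\rho=1$.
\end{proof}

The important point is that \eqref{eqFlat} holds at $z=1$. Thus \emph{every nonzero reducing subspace contains a summable sequence with nonzero sum}.

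\section{Representations of continuous wavelets}\label{SecCont}

For a localized wavelet, put
\[
v_x=\bigl(\overline{\varphi(x-k)}\bigr)_{k\in\Z^\nu},\qquad x\in\R^\nu .
\]
By \eqref{eqDecay}, these sequences are uniformly bounded in $\ell^1$, and $\{v_x:|x|\le1\}$ is relatively compact in $\ell^1$. Let $\mathcal E$ be the linear span of the limit points of $v_x$ as $x\to0$. If $\varphi$ is continuous at the points of $\Z^\nu$, then $\mathcal E=\C v_0$.

\begin{theorem}\label{ThmMain}
For every localized wavelet, the restriction of $\pi$ to $\UHF_N$ is a direct sum of finitely many irreducible representations, and their number is at most $\dim\mathcal E$. The same holds for $\pi$ itself.

In particular, if $\varphi$ is continuous at the points of $\Z^\nu$, then $\pi$ and its restriction to $\UHF_N$ are irreducible.
\end{theorem}

\begin{proof}
Finiteness is Proposition \ref{ProStates}(a), so assume $\dim\mathcal E<\infty$. We claim that every nonzero reducing subspace $L$ for $\pi$ contains a nonzero vector of $\mathcal E$.

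Choose $\xi\in L\cap\ell^1$ with $\xi(1)\neq0$, and put $\eta_n=N^{n/2}S_0^{*n}\xi\in L$. The $k$th coordinate of $S_0^{*n}\xi$ is $\langle WS_0^ne_k,W\xi\rangle$, so \eqref{eqW} gives
\begin{equation}\label{eqZoom}
\eta_n=\int_{\R^\nu}(W\xi)(y)\,v_{\bN^{-n}y}\,dy .
\end{equation}
Here $W\xi\in L^1(\R^\nu)$, so $(\eta_n)$ is bounded in $\ell^1$. By relative compactness, the $\ell^1$-distance from $v_x$ to $\mathcal E$ tends to zero as $x\to0$. By dominated convergence, so does the distance from $\eta_n$ to $\mathcal E$ as $n\to\infty$. Hence a subsequence of $(\eta_n)$ converges in $\ell^1$ to some $\eta\in L\cap\mathcal E$. By \eqref{eqSum}, $\eta_n(1)=\xi(1)$ for all $n$, so $\eta\ne0$. This proves the claim. It follows that $\pi$ has at most $\dim\mathcal E$ mutually orthogonal nonzero reducing subspaces.

Now choose $p\ge1$ such that $\sigma^p$ acts trivially on the centre of $\mathcal A$. Then $\sigma^p$ is inner on $\mathcal A$, so it fixes a maximal abelian subalgebra pointwise. The minimal projections of that subalgebra decompose $\cH$ into irreducible subspaces for $\UHF_N$. Being fixed by $\sigma^p$, they reduce the representation $(S_I)_{|I|=p}$ of $\cO_{N^p}$.

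This representation comes from the filter bank
\[
m_{i_1}(z)\,m_{i_2}(z^{\bN})\cdots m_{i_p}(z^{\bN^{p-1}})
\]
with dilation $\bN^p$. That filter bank is localized, and it has the same scaling function $\varphi$. The claim applies to it and gives the bound for $\UHF_N$.
\end{proof}

\begin{remark}
The bound is attained by the Haar wavelet with $\bN=2\cdot1_\nu$. There $\dim\mathcal E=2^\nu$, and the $2^\nu$ orthants of $\Z^\nu$ span reducing subspaces. If $\nu=1$ and $\varphi$ has one-sided limits at the integers, there are at most two summands, whatever the scale.
\end{remark}

\begin{remark}
For a continuous localized wavelet, repeated subband filtering forgets its input. Let $\rho$ be the invariant state and $\rho'$ any state. Then $\|\sigma_*^n(\rho')-\rho\|_1$ is the norm of the functional $\rho'-\rho$ on $\sigma^n(\mathcal B(\cH))$. By weak$^*$ compactness, this decreases to its norm on $\mathcal A=\C1$, which is zero.
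\end{remark}

We turn to the classification. The wavelet packets of \cite{CMW92} are defined by
\[
\varphi_\emptyset=\varphi,\qquad
\varphi_{Ij}(x)=\sqrt N\sum_na_n^{(j)}\varphi_I(\bN x-n).
\]
If $\varphi$ is continuous at the lattice points, then so is each $\varphi_I$, and we put
\[
\Gamma(I,J)=\sum_{k\in\Z^\nu}\varphi_I(k)\overline{\varphi_J(k)} .
\]

\begin{theorem}\label{ThmClass}
Consider two localized wavelets of the same scale $N$, whose scaling functions are continuous at the lattice points. Their dimensions and dilation matrices may differ. Their representations are unitarily equivalent if $\Gamma=\Gamma'$, and disjoint otherwise.
\end{theorem}

\begin{proof}
Put $v=v_0$. It is nonzero by the proof of Theorem \ref{ThmMain}, and \eqref{eqZoom} gives
\begin{equation}\label{eqLimit}
N^{n/2}S_0^{*n}\xi\longrightarrow\xi(1)\,v,\qquad\xi\in\ell^1 .
\end{equation}
By induction, $\varphi_I(x)=N^{|I|/2}(WS_Ie_0)(\bN^{|I|}x)$. Since $(W\xi)(0)=\langle v,\xi\rangle$, it follows that $(S_I^*v)_k=N^{-|I|/2}\overline{\varphi_I(-k)}$. Thus
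\begin{equation}\label{eqState}
\langle v,S_IS_J^*v\rangle=N^{-(|I|+|J|)/2}\,\Gamma(I,J).
\end{equation}
If $\Gamma=\Gamma'$, the cyclic vectors $v$ and $v'$ define the same functional on $\cO_N$, so the representations are equivalent.

Conversely, suppose the representations are not disjoint. Being irreducible, they have a unitary intertwiner $T$. Let $\rho=\sum_a|\xi_a\rangle\langle\xi_a|$ be invariant for $\pi$. Then $T\rho T^*$ is invariant for $\pi'$, so Proposition \ref{ProStates}(c) applies to both $(\xi_a)$ and $(T\xi_a)$. From \eqref{eqLimit} we get
\[
\xi_a(1)\,Tv=(T\xi_a)(1)\,v'\qquad\text{for all }a .
\]
By \eqref{eqFlat}, $Tv=cv'$ with $|c|=1$. Now \eqref{eqState} gives $\Gamma=\Gamma'$.
\end{proof}

For polynomial filters, the argument has a finite-dimensional form which needs no assumption on $\varphi$. Call a finite set $H\subset\Z^\nu$ \emph{absorbing} if $\cK_H=\spn\{e_n:n\in H\}$ is invariant under all $S_i^*$, and for each $n$ we have $S_I^*e_n\in\cK_H$ for all long enough words $I$. Such sets exist by \cite[Proposition 3.1]{BEJ00}; a large ball for the norm in Lemma \ref{LemCompact} will do. Every invariant state is supported in $\cK_H$, since the mass that $\sigma_*^n(\rho)$ gives to $\cK_H$ tends to $1$ for every $\rho$.

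\begin{proposition}\label{ProCount}
For a normalized polynomial filter bank, the number of irreducible summands of $\pi$ is at most the dimension of the kernel of $\sqrt N S_0^*-1$ on $\cK_H$.
\end{proposition}

\begin{proof}
Let $L\neq0$ be reducing. The space $L\cap\cK_H$ is invariant under $S_0^*$, and the functional $\xi\mapsto\xi(1)$ is nonzero on it by Proposition \ref{ProStates}. By \eqref{eqSum}, $\sqrt NS_0^*$ has the eigenvalue $1$ on this space.
\end{proof}

\begin{remark}
For a continuous compactly supported wavelet, \eqref{eqLimit} shows that the eigenvalue $1$ is algebraically simple on $\cK_H$. This is a Zariski-open condition. So in any dimension, irreducibility is generic on each irreducible component of the variety of filter banks with given support, provided the component contains a continuous wavelet.
\end{remark}

\section{Classification of polynomial representations in one variable}\label{SecPoly}

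Let $\nu=1$ and $\bN=N\ge2$. Write
\[
m_i(z)=\sum_{r=0}^{N-1}A_{ir}(z^N)z^r .
\]
The $m_i$ form a filter bank exactly when the loop $A(w)$ is unitary on $\T$. It is normalized when the first row of $A(1)$ is $N^{-1/2}(1,\dots,1)$.

Fix a \emph{genus} $g\ge2$. Let $\cM_{g,d}$ be the variety of normalized loops which are polynomials of degree at most $g-1$ and have McMillan degree $d$, meaning that $\det A$ is a multiple of $w^d$. Each such loop factors as
\begin{equation}\label{eqFactor}
A(w)=A(1)\prod_{j=1}^{g-1}(1-Q_j+wQ_j),
\end{equation}
with projections $Q_j$ whose ranks add up to $d$ \cite[Lemma 3.3]{BrJo00}. If $A$ has real coefficients, the $Q_j$ can be taken real. The extreme cases $d=0$ and $d=N(g-1)$ give the Haar filters and their translates.

A property holds \emph{generically} if it holds off a nowhere dense real algebraic subset. The set $H=\Z\cap[-(Ng-1)/(N-1),0]$ is absorbing. Put $c_n=\sqrt Na_n^{(0)}$, and let $\chi$ be the characteristic polynomial of the matrix $(c_{x-Nm})_{x,m\in H}$. Then $\chi(1)=0$. By Proposition \ref{ProCount}, $\pi$ is irreducible whenever $\chi'(1)\ne0$.

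\subsection{Generic irreducibility}

Our criterion gives a short proof of generic irreducibility for each McMillan degree separately; compare \cite{Jor01}.

\begin{theorem}\label{ThmGeneric}
If $0<d<N(g-1)$, then generically on $\cM_{g,d}$ we have $\chi'(1)\neq0$, and $\pi$ is irreducible. The same holds for the loops with real coefficients.
\end{theorem}

\begin{proof}
Fix the ranks $r_j$ of the $Q_j$. We may assume that $0<r_j<N$ for some $j$, since otherwise we can use the identity $w1=(1-Q+wQ)(Q+w(1-Q))$. The filter $m_0$ depends only on the $Q_j$, and they range over a connected product of Grassmannians. By analyticity, it suffices to find one real example with these ranks and $\chi'(1)\ne0$.

For real $\alpha,\beta$ with $\alpha^2+\beta^2=1$, consider the filter bank
\[
\alpha z^{d-1}+\beta z^d,\quad z^{d+1},\ \dots,\ z^{d+N-2},\quad-\beta z^{d+N-1}+\alpha z^{d+N},
\]
and call its loop $A_d$. Let $C$ be the loop of the filter bank $z,\dots,z^N$, so that $A_{d+1}=A_dC$. If $0<r<N$, then $A_r$ is a constant times a factor $1-Q+wQ$ with $Q$ of rank $r$. The same is true of $C^r$ for $0\le r\le N$. Let $r$ be the first of the $r_j$ with $0<r_j<N$. The factors preceding it are scalar, so $A_d=A_rC^{d-r}$ has a factorization with the prescribed ranks.

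After normalizing by a constant orthogonal matrix on the left, we have
\[
(c_{d-1},\dots,c_{d+N})=\bigl(\alpha(\alpha+\beta),\ \beta(\alpha+\beta),\ 1,\dots,1,\ \beta(\beta-\alpha),\ \alpha(\alpha-\beta)\bigr),
\]
and the other $c_n$ vanish. For $(\alpha,\beta)=(0,1)$, the matrix $(c_{x-Nm})$ is that of the nondecreasing map $x\mapsto\lfloor(x-d)/N\rfloor$. Its eigenvalues are $0$ and $1$, and the multiplicity of $1$ is the number of fixed points. If $N-1$ does not divide $d$, there is one fixed point and we are done.

Otherwise the fixed points are $x_0=-d/(N-1)$ and $x_0-1$. For every $\alpha$, the nonzero entries in these two rows form the diagonal block
\[
\begin{pmatrix}c_d&c_{d+N}\\ c_{d-1}&c_{d+N-1}\end{pmatrix},
\]
whose eigenvalues are $1$ and $2\beta^2-1$. For small $\alpha\ne0$ and $\beta>0$, the other eigenvalues are close to $0$. So $1$ is simple.
\end{proof}

\subsection{The case $g\le N-2$}

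Put
\[
k=\Bigl\lceil\frac{N(g-1)}{N-1}\Bigr\rceil,\qquad \cK=\spn\{e_{-k},\dots,e_{-1}\}.
\]
By \eqref{eqAdj}, $\cK$ is invariant under all $S_i^*$. The restrictions $S_i^*|_{\cK}$ determine, and are determined by, those columns of $A$ whose indices are residues of $-k,\dots,-1$ modulo $N$. We have $k\ge g$, with equality when $g\le N$.

\begin{proposition}\label{ProSmall}
Let $g\le N-2$ and $A\in\cM_{g,d}$. Let $G=G_0\oplus1_g$, where $G_0\in\mathrm U(N-g)$ fixes the vector $(1,\dots,1)$. Then $AG\in\cM_{g,d}$, and the representations of $A$ and $AG$ are not disjoint. Hence there is no nonempty open subset of $\cM_{g,d}$ on which the representations are mutually disjoint.
\end{proposition}

\begin{proof}
The two loops have the same last $g$ columns, so they give the same operators $S_i^*|_{\cK}$. These determine the inner products $\langle S_I\xi,S_J\eta\rangle$ for $\xi,\eta\in\cK$. So the subrepresentations generated by $\cK$ are equivalent. The matrices $G_0$ form a copy of $\mathrm U(N-g-1)$, which has positive dimension and acts freely.
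\end{proof}

This action changes the low-pass filter too, unless the first $N-g$ entries of the first row of $A$ coincide.

\subsection{The case $g\ge N-1$}

The variety $\cM_{g,g-1}$ consists of the loops \eqref{eqFactor} in which all $Q_j$ have rank one \cite[Proposition 3.2]{BrJo00}. It is the standard family: the usual completion of a low-pass filter of exact genus $g$ belongs to it \cite[proof of Theorem 4.1]{BrJo00}.

\begin{theorem}\label{ThmDisjoint}
Let $N\ge3$, $g\ge2$ and $g\ge N-1$. Off a nowhere dense real algebraic subset of $\cM_{g,g-1}$, the representations are irreducible and mutually disjoint.
\end{theorem}

We shall recover the Fourier basis of $\cK$ from the operators $V_i=PS_i|_{\cK}$, where $P$ is the projection onto $\cK$. For subspaces $X\subset\cK$ put
\[
\cV X=\sum_iV_iX,\qquad\delta(X)=\dim\cV X-\dim X .
\]
This defect function is familiar from the stability theory of quiver representations \cite{Kin94}. It satisfies
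\begin{equation}\label{eqSub}
\delta(X+Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y).
\end{equation}

Put $q=k-g+1$ and $t=(N-1)k-N(g-1)$. Then
\[
0\le t\le N-2,\qquad k+t=Nq,\qquad g-1+t=(N-1)q .
\]
Let $f_x=e_{x-k}$ for $0\le x<k$, and let
\[
F_j=\spn\{f_x:x<j\},\qquad F=F_{g-1}.
\]
Call a pair $(s,r)$ \emph{admissible} if $0\le s<q$, $0\le r<N$ and $Ns+r\ge t$, and write $f_{s,r}=f_{Ns+r-t}$. If
\[
B(w)=w^{g-1}A(1/w)=\sum_jB_jw^j,
\]
then
\begin{equation}\label{eqV}
\langle f_{s,r},V_if_m\rangle=(B_{m-s})_{ir}.
\end{equation}
Note that $B_0=A(1)Q_1\cdots Q_{g-1}$ has rank at most one. Its last column is $u:=a_{Ng-1}$.

\begin{lemma}\label{LemGeneric}
The following conditions hold generically on $\cM_{g,g-1}$.
\begin{enumerate}
\item[(i)] $\chi'(1)\neq0$, and $a_n\ne0$ for $0\le n\le Ng-1$.
\item[(ii)] $\langle u,a_N\rangle\neq0$, and if $g\ge3$ the ranges of $B_0$ and $B_1$ together span a space of dimension at least two.
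\item[(iii)] $\dim\cV F\ge g-1$, $\cV\cK=\cK$, and $\delta(X)>0$ whenever $F\subsetneq X\subsetneq\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parameters $A(1),Q_1,\dots,Q_{g-1}$ range over a connected analytic manifold. So it suffices to show, for each requirement separately, that it is Zariski open and holds somewhere.

The first part of (i) is Theorem \ref{ThmGeneric}. For $n=r+Nj$, we get $a_n\ne0$ by taking $j$ of the $Q_l$ to project onto the $r$th coordinate axis and the others onto a different axis.

For (ii), write $Q_j=y_jy_j^*$ and let $\epsilon_0,\dots,\epsilon_{N-1}$ be the standard basis of $\C^N$. Then $\langle u,a_N\rangle$ is the product of
\[
\overline{y_1^*Q_2\cdots Q_{g-1}\epsilon_{N-1}}\quad\text{and}\quad y_1^*(1-Q_2)\cdots(1-Q_{g-1})\epsilon_0 ,
\]
and neither factor vanishes identically. Also $(1-Q_1)A(1)^{-1}B_1=(1-Q_1)Q_2\cdots Q_{g-1}$, which does not vanish identically.

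Through \eqref{eqV}, condition (iii) makes sense for any matrix polynomial $A$ of degree at most $g-1$. It is open in the complex Zariski topology, because Grassmannians are complete. It is unaffected by multiplying $A$ on the left by an invertible constant matrix. The rank-one projections are Zariski dense among the rank-one idempotents $yx^T/(x^Ty)$, since a polynomial in $(x,y)$ vanishing for $x=\bar y$ is zero. We may therefore use idempotents $Q_j$ in our example.

Take idempotents whose only nonzero row is the last, equal to $(\alpha_j,1)$ with $\alpha_j\in\C^{N-1}$. The product in \eqref{eqFactor} is then the identity matrix with its last row replaced by
\[
\Bigl((w-1)\sum_jw^{j-1}\alpha_j,\ w^{g-1}\Bigr).
\]
Adding multiples of the other rows, we can make the first $N-1$ entries of this row arbitrary polynomials of degree at most $g-1$. So we may arrange that row $r$ of $B$ is $w^{g-1}\epsilon_r^T$ for $r\le N-2$, and that the last row is $(w^{n_0},\dots,w^{n_{N-1}})$. Here $n_{N-1}=0$, and the other $n_r\in[0,g-1]$ are at our disposal.

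Put $n_{N-2}=g-2$. For $r\ne N-2$, consider the intervals
\[
J_r=\{n_r+s:(s,r)\text{ admissible}\}.
\]
Their lengths add up to $(N-1)q-t=g-1$, and $J_{N-1}=[0,q-1]$. Choose the remaining $n_r$ so that $J_{N-1},J_0,\dots,J_{N-3}$, in this order, partition $\{0,\dots,g-2\}$.

By \eqref{eqV}, for $r\le N-2$ we have $V_rF=0$ and $V_rf_{g-1+s}=f_{s,r}$, where inadmissible pairs give zero. For $m\le g-2$, the vector $V_{N-1}f_m$ is the unique $f_{s,r}$ with $r\neq N-2$ and $n_r+s=m$, with the extra term $f_{0,N-2}$ when $m=g-2$. Finally, $V_{N-1}f_{g-1+s}=f_{s+1,N-2}$.

Thus $\dim\cV F=g-1$, and the classes $b_s$ of the vectors $f_{s,N-2}$ form a basis of $\cK/\cV F$. The map $V_{N-2}$ induces an isomorphism $\cK/F\to\cK/\cV F$, which we use to identify these spaces. Hence $\cV\cK=\cK$. Moreover $\delta(X)\ge0$ for $X\supset F$, with equality only if $X/F$ is invariant under all the induced maps.

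If $q=1$, nothing more is needed. If $q\ge2$, then $V_{N-1}$ induces the shift $b_s\mapsto b_{s+1}$, with $b_q=0$, and $V_{N-3}$ sends $b_{q-1}$ to $-b_0$. A nonzero invariant subspace therefore contains $b_{q-1}$, then $b_0$, and then every $b_s$.
\end{proof}

\begin{lemma}\label{LemFlag}
Under the conditions of Lemma \textup{\ref{LemGeneric}}, the subspaces $X\subset\cK$ with $\delta(X)\le0$ are exactly $F_0,\dots,F_{g-1}$ and $\cK$. The only subspaces of $\cK$ invariant under all $V_i$, or under all $V_i^*$, are $0$ and $\cK$.
\end{lemma}

\begin{proof}
We have $B=A(1)\prod_j(Q_j+w(1-Q_j))$, and each factor has rank one at $w=0$. By the Cauchy--Binet formula, the $2\times2$ minors of $B$ are divisible by $w^{g-1}$. Since $B_0\ne0$, it follows that
\[
B(w)\equiv\gamma(w)\beta(w)\pmod{w^{g-1}},
\]
where $\gamma$ is a polynomial column vector with $\gamma(0)=u$, and $\beta=\sum_j\beta_jw^j$ is a polynomial row vector. Define operators on $F$ by
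\[
hf_m=\sum_{s,r}(\beta_{m-s})_r\,f_{s,r},\qquad Df_m=f_{m-1},\quad Df_0=0 .
\]
Then \eqref{eqV} gives $V_i|_F=h\,\gamma_i(D)$. By (iii), $h$ is injective, so $\delta(F_j)=0$ for $j\le g-1$.

Choose $i$ with $u_i\neq0$, so that $\gamma_i(D)$ is invertible. For $X\subset F$ we then have $\delta(X)\ge0$, with equality only if $X$ is invariant under every $\gamma_j(D)\gamma_i(D)^{-1}$. If $g\ge3$, then $\gamma'(0)$ is not a multiple of $u$, by (ii). So one of these polynomials in $D$ has a nonzero linear term, and $X$ is invariant under $D$. Thus $X$ is one of the $F_j$. For $g=2$ this conclusion is trivial.

Now let $X\subset\cK$ satisfy $\delta(X)\le0$. By \eqref{eqSub} and (iii), both $\delta(X\cap F)$ and $\delta(X+F)$ vanish. So $X\cap F=F_j$ for some $j$, and either $X\subset F$ or $X+F=\cK$. It remains to exclude the case where $X+F=\cK$ and $j\le g-2$.

In that case $Y=X+F_{g-2}$ is a hyperplane not containing $f_{g-2}$, and $\delta(Y)\le0$ by \eqref{eqSub}. Choose nonzero vectors $\zeta\perp Y$ and $\eta\perp\cV Y$ in $\cK$. Then each $S_i^*\eta=V_i^*\eta$ is a multiple of $\zeta$. Since $\eta\perp\cV F_{g-2}=hF_{g-2}$, we have
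\[
\langle\eta,V_if_{g-2}\rangle=u_i\langle\eta,hf_{g-2}\rangle .
\]
As $\langle\zeta,f_{g-2}\rangle\ne0$, this gives $S_i^*\eta=c\,\bar u_i\zeta$ with $c$ independent of $i$. Therefore
\[
\eta(z)=\sum_i(S_iS_i^*\eta)(z)=c\Bigl(\sum_n\langle u,a_n\rangle z^n\Bigr)\zeta(z^N).
\]
The polynomial in parentheses has nonzero coefficients at $z^N$ and $z^{Ng-1}$. So the extreme exponents of $\eta$ differ by at least $N(g-1)-1$, which is at least $k$ because $N\ge3$. This is impossible for $\eta\in\cK$, and the first assertion follows.

A subspace invariant under all $V_i$ has $\delta\le0$. For $1\le j\le g-1$, the space $F_j$ is not invariant, since
\[
\langle f_j,V_if_{j-1}\rangle=a_n^{(i)},\qquad n=(N-1)(k-j)+N\in[0,Ng-1],
\]
and $a_n\neq0$. Taking orthogonal complements gives the statement for the $V_i^*$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ThmDisjoint}}]
Let $A$ and $A'$ satisfy the conditions of Lemma \ref{LemGeneric}. Their representations are irreducible by (i). Suppose that $T$ is a unitary intertwiner. We must show that $A=A'$.

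The unique invariant state of each representation is supported in $\cK$, because $\sigma_*$ preserves the compact convex set of states supported there. Hence $T\cK\cap\cK\neq0$. This subspace is invariant under all $S_i'^*$, so $T\cK=\cK$ by Lemma \ref{LemFlag}. Thus $TV_i=V_i'T$ on $\cK$, and the same lemma gives $TF_j=F_j$ for $j\le g-1$.

We extend this to all $j$ by induction. Suppose $TF_j=F_j$ for $j\le m$, where $m=g-1+s$ and $0\le s<q$. As $T$ is unitary, $Tf_x\in\C f_x$ for $x<m$. Let $r$ be least such that $(s,r)$ is admissible. Then $f_{s,r}=f_x$ with $x=\max(0,Ns-t)$, and $x<m$ because $(N-1)s<g-1+t$. By \eqref{eqV}, $V_i^*f_x$ and $V_i'^*f_x$ lie in $F_{m+1}$. The $f_m$-coordinate of $V_i^*f_x$ is $\overline{a_r^{(i)}}$, which is nonzero for some $i$. Hence $TF_{m+1}=F_{m+1}$.

So $T|_{\cK}$ is diagonal. By \eqref{eqSum} and (i), the vector $\sum_xf_x$ spans the eigenspace for $N^{-1/2}$ of both $V_0$ and $V_0'$. It follows that $T|_{\cK}$ is a scalar, and $V_i=V_i'$.

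If $k\ge N$, this means $A=A'$. Otherwise $k=N-1$, and $A$ and $A'$ agree outside their first column. Then $A'=A\operatorname{diag}(cw^j,1,\dots,1)$, since a unimodular Laurent polynomial is a monomial. Equality of the McMillan degrees gives $j=0$, and the normalization gives $c=1$.
\end{proof}

\subsection{Arbitrary commutants}

Finally we show that, without continuity, finite dimensionality is the only restriction on the commutant. We use two known facts.

First, if $H$ is absorbing, then compression to $\cK_H$ is a linear bijection from $\pi(\cO_N)'$ onto the fixed points of $X\mapsto\sum_iV_iXV_i^*$, where $V_i$ is the compression of $S_i$ \cite[Theorem 5.1]{BJKW00}.

Second, a normalized Laurent polynomial filter bank has a compactly supported scaling function with orthonormal translates, provided the set $\{|m_0|=\sqrt N\}$ contains no cycle of $z\mapsto z^N$ other than $\{1\}$. This is Cohen's criterion; see \cite[Section 6.3]{Dau92}, and \cite{Gro94} for general $N$.

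\begin{theorem}\label{ThmAny}
Let $\mathfrak A$ be a $C^*$-algebra of finite dimension $p\ge2$. There is a compactly supported orthonormal wavelet on $\R$, of scale $N=p+2$, with $\pi(\cO_N)'\cong\mathfrak A$.
\end{theorem}

\begin{proof}
Write $\mathfrak A=\bigoplus_aM_{n_a}$. Divide $H=\{0,\dots,p-1\}$ into consecutive blocks of lengths $n_a^2$, starting at the points $o_a$. With $\omega_a=e^{2\pi i/n_a}$, the vectors
\[
\xi^a_{bc}(z)=\omega_a^{bc}z^{o_a+bn_a+c},\qquad0\le b,c<n_a,
\]
form an orthonormal basis of $\cK_H$. Take as filters $z^{p-N}$, $z^{p+1-N}$ and the $p$ functions
\[
m^a_{bb'}(z)=n_a^{-1/2}\sum_c\xi^a_{bc}(z)\,\overline{\xi^a_{b'c}(z^N)},\qquad 0\le b,b'<n_a .
\]
Their loop is block diagonal. The first two filters give the entries $w^{-1}$ in columns $p$ and $p+1$. For fixed $a$ and $b$, the block with rows $b'$ and columns $c$ is
\[
\bigl(n_a^{-1/2}\omega_a^{(b-b')c}w^{-o_a-b'n_a-c}\bigr)_{b',c}.
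\]
This is a Fourier matrix multiplied on both sides by diagonal unitaries. So we have a filter bank.

Each $S_i^*e_n$ lies in the span of $e_j,\dots,e_{j+p-1}$, where $j=\lfloor n/N\rfloor$, and each $S_i^*e_{-1}$ is a multiple of $e_0$. Hence $H$ is absorbing. On $\cK_H$, the adjoint operators of the first two filters vanish. The adjoint operator of $m^a_{bb'}$ sends $\xi^a_{bc}$ to $n_a^{-1/2}\xi^a_{b'c}$ for every $c$, and annihilates the other basis vectors.

The subspaces $\spn\{\xi^a_{bc}:0\le b<n_a\}$ are therefore mutually orthogonal and invariant under all $S_i^*$. They generate mutually orthogonal subrepresentations, and those with the same $a$ are equivalent. So $\pi(\cO_N)'$ contains a copy of $\mathfrak A$.

On the other hand, identify $\cK_H$ with $\bigoplus_a\C^{n_a}\otimes\C^{n_a}$. The map $X\mapsto\sum_iV_iXV_i^*$ deletes the off-diagonal blocks, and applies the normalized partial trace over the first factor in each diagonal block. Its fixed points form $\bigoplus_a1\otimes M_{n_a}$, which has dimension $p$. Thus $\pi(\cO_N)'\cong\mathfrak A$.

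Multiply the loop on the left by a constant unitary to normalize it. This does not change the commutant, and it gives $A_{0,p}(w)=A_{0,p+1}(w)=N^{-1/2}w^{-1}$. If $|m_0(z)|=\sqrt N$, then equality in the Cauchy--Schwarz inequality forces all the numbers $z^rA_{0r}(z^N)$ to coincide. Comparing $r=p$ and $r=p+1$ gives $z=1$. So Cohen's criterion applies.
\end{proof}

\section{Conclusions}

For wavelets with the decay \eqref{eqDecay}, in any dimension and with any dilation matrix, we have obtained:
\begin{enumerate}
\item[(i)] a finite decomposition of the representation, with the number of summands bounded in terms of the behaviour of $\varphi$ near the lattice;
\item[(ii)] irreducibility for every continuous wavelet;
\item[(iii)] a complete invariant for the representations of continuous wavelets.
\end{enumerate}
For polynomial filters in one variable, irreducibility is generic away from the Haar filters. On the standard family of scale $N\ge3$, mutual disjointness is generic exactly when $g\ge N-1$. For $g\ge N-1$ we have not settled generic disjointness for the other McMillan degrees, or within the loops with real coefficients. We have not settled it for filters in several variables either.

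\end{document}
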